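# Isometries of $L^p$-spaces of solutions of constant-coefficient equations: all exponents $p\ne2$ and all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plotkin and Koldobsky classified the isometries between $L^p$-spaces of solutions of nondegenerate second-order equations when $p$ is not an even integer. Their method rests on an extension theorem that is false for general subspaces when $p$ is even. We prove that the extension theorem holds for every $p\neq2$ on the solution space of every constant-coefficient operator that is not an ordinary differential operator. This condition is sharp. We then classify the isometries, for all $p\ne2$, for generic and for elliptic real operators of any order in dimension $n\ge3$. The classification also covers all real second-order operators that involve all $n\ge 3$ variables.

## 1. Introduction

Throughout, $n\ge2$ and $0<p<\infty$. Functions and coefficients take values in $\mathbb K=\mathbb R$ or $\mathbb C$. An *isometry* is linear and need not be onto. For a polynomial $P$ in $n$ variables, $P_j$ is its homogeneous part of degree $j$. Put $e_\zeta(x)=e^{\zeta\cdot x}$ for $\zeta\in\mathbb C^n$, so that $P(\partial)e_\zeta=P(\zeta)e_\zeta$. For a bounded domain $E\subset\mathbb R^n$ let
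$$\mathcal S^p_P(E)=\{f\in C^{\deg P}(E)\cap L^p(E): P(\partial)f=0\}.$$

### Known results

Plotkin [12] treated harmonic functions for $p\notin2\mathbb N$ (see the account in [8]). For $n\ge 3$, an isometry forces the domains to be similar, except that inversions are also allowed when $p=2n/(n-2)$.

Koldobsky [8, Theorem 1] extended this to the real operators
$$\sum a_{ij}\partial_i\partial_j+\sum a_i\partial_i,\qquad \det(a_{ij})\neq0,\quad n\ge3,\quad p\notin2\mathbb N .$$
He treated $n=2$ separately. To my knowledge this is the strongest earlier result on the problem. It omits the critical exponents $p=6$ in $\mathbb R^3$ and $p=4$ in $\mathbb R^4$.

The restriction on $p$ comes from the extension theorem of Plotkin, Rudin and Hardin [11, 13, 6]. For even $p$ there is a substitute for unital algebras of bounded functions [13]. It serves for holomorphic functions, but solution spaces are rarely algebras.

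### New results

Call $P$ *ordinary* if $P(\xi)=q(\theta\cdot\xi)$ for some $\theta\in\mathbb R^n$ and some polynomial $q$ in one variable.

**Theorem A.** *Let $p\ne2$ and suppose $P$ is not ordinary. Let $\nu$ be a finite positive Borel measure with compact support in $\mathbb R^n$. Let $X\subset L^p(\nu)$ be a subspace that contains, after complexification if $\mathbb K=\mathbb R$, every $e_\zeta$ with $P(\zeta)=0$. Let $T:X\to L^p(Y,\mu)$ be an isometry, with $\mu$ $\sigma$-finite. Then there are measurable maps $w:Y\to\mathbb K$ and $\tau:Y\to\mathbb R^n$ with*
$$Tf=w\,(f\circ\tau)\quad(f\in X),\qquad \tau_*(|w|^p\mu)=\nu. \tag{1}$$
*In particular, $T$ extends to an isometry of $L^p(\nu)$ into $L^p(\mu)$.*

*For every nonconstant ordinary $P$ and every even $p$, the conclusion (1) fails for some isometry defined on $\mathcal S_P^p(E)$, with $E$ a cube.*

**Theorem B.** *Let $p\neq2$, let $P$ be not ordinary, and let $Q$ be nonconstant. Let $E,F\subset\mathbb R^n$ be bounded domains and $T:\mathcal S^p_P(E)\to\mathcal S^p_Q(F)$ an isometry. Then $\deg Q\ge\deg P$.*

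*In (1) one can take $w$ continuous on $F$, and $w,\tau$ of class $C^{\deg Q}$ on $\{w\ne0\}$, with $\tau$ taking values in $\overline E$. The open set $F_1=\{w\ne0,\ \det D\tau\neq0\}$ is nonempty.*

*If $\deg Q=\deg P=m$, there is a zero-free function $\lambda$ on $F_1$ such that, on $F_1$,*
$$Q(\partial)\big(w\,(f\circ\tau)\big)=\lambda w\,(P(\partial)f)\circ\tau\qquad\text{for all } f\in C^\infty(\mathbb R^n). \tag{2}$$
*In particular $Q_m(D\tau^T\xi)=\lambda P_m(\xi)$.*

So among non-ordinary operators, the isometry class of the solution space determines the order. It also determines the principal symbol, up to a real linear substitution and a constant factor.

Let $H$ be a nondegenerate real quadratic form, identified with its matrix, and let $g=H^{-1}$. An *$H$-Möbius map* is a birational map composed of copies of the inversion $y\mapsto y/g(y)$ and of affine maps whose linear parts preserve $g$ up to a nonzero factor.

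**Theorem C.** *Let $p\ne2$. Let $P,Q$ have real coefficients, with $1\le\deg Q\le\deg P=m$. Assume one of the following.*

- **(a)** *The group $G=\{A\in GL_n(\mathbb R):P_m\circ A=\pm P_m\}$ is finite.*
- **(b)** *$n\ge3$, and $P_m$ is a multiple of a power of a nondegenerate real quadratic form.*
- **(c)** *$n\ge3$, and $P$ is elliptic.*
- **(d)** *In suitable linear coordinates $(t,z)\in\mathbb R\times\mathbb R^{n-1}$, $P(\partial)=H(\partial_z)-\partial_t+c$, with $H$ a nondegenerate quadratic form.*

*Then, for bounded domains $E,F\subset\mathbb R^n$, every isometry $T:\mathcal S^p_P(E)\to\mathcal S^p_Q(F)$ has the form*
$$Tf=\omega\,|\det D\tau|^{1/p}f\circ\tau,\qquad \tau(y)=M(Ay),\qquad |E\,\triangle\,\tau(F)|=0 .$$
*Here $\omega\in\mathbb K$ has modulus one, $A\in GL_n(\mathbb R)$, and $Q(A^T\xi)$ is a constant multiple of $P(\xi)$. The map $M$ is a translation, with a single exception: if*
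$$P=cH^k,\qquad n>2k,\qquad p=\frac{2n}{n-2k}$$
*for a nondegenerate real quadratic form $H$, then $M$ may be any $H$-Möbius map regular on $AF$.*

*Conversely, all such data with $\tau(F)\subset E$ define an isometry. This inclusion is automatic if $E=\operatorname{int}\overline E$.*

Koldobsky's main theorem corresponds to case (b) with $m=2$, $P(0)=Q(0)=0$, $\mathbb K=\mathbb R$ and $p\notin2\mathbb N$. (Signatures should be compared up to sign, since $P$ and $-P$ have the same solutions.) Four remarks describe the scope of Theorem C.

1. Condition (a) holds if $m\geq3$ and $P_m$ has nonzero discriminant, which is the higher-order analogue of $\det(a_{ij})\ne0$. Indeed, an element of the Lie algebra of $G$ gives a linear syzygy among the $\partial_jP_m$. These form a regular sequence of forms of degree at least $2$, so the syzygy is zero. Hence the algebraic group $G$ is finite.
2. For $n\ge3$, every real quadratic polynomial that depends on all $n$ variables in every linear coordinate system falls under (b) or (d). This restriction is needed. If $\partial_n$ does not occur in $P(\partial)$, the shears $y\mapsto(y_1+\varphi(y_n),y_2,\dots,y_n)$ give non-affine isometries for every $p$.
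3. The exponent $2$ must be excluded, since every $\mathcal S^2_\Delta(E)$ is isometric to $\ell^2$.
4. Outside (a)–(d), for example for the planar Laplace and wave operators, and when $\deg Q>\deg P$, we claim only Theorems A and B.

The main new step is Theorem A for even $p$. It uses the density of products of exponential solutions, an idea going back to Calderón [2]. This leads to a functional equation of the kind studied on real submanifolds by Foschi [4] and Charalambides [3]. Proposition 3 below is also a relative of the finite-rank theorems of Luecking and Alexandrov–Rozenblum [1]. We do not use the results of these papers. The passage from weighted composition operators to conformal maps follows the plan of [8].

## 2. A functional equation

For a compactly supported distribution $\kappa$ on $\mathbb R^n$, put $\Phi(\sigma)=\langle\kappa,e_\sigma\rangle$. This function is entire and satisfies
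$$|\Phi(\sigma)|\le C(1+|\sigma|)^Ne^{R|\operatorname{Re}\sigma|}. \tag{3}$$

**Lemma 1.** *If $\kappa\ne0$ and $\Phi(\sigma)\Phi(-\sigma)$ has exponential type zero, then $\operatorname{supp}\kappa$ is a point.*

*Proof.* Let $\check\kappa$ be the reflection of $\kappa$. By the Paley–Wiener–Schwartz theorem, $\kappa*\check\kappa$ is supported at $0$. The theorem of supports [7, Theorem 4.3.3] says that convex hulls of compact supports add under convolution. So the convex hull $K$ of $\operatorname{supp}\kappa$ satisfies $K-K=\{0\}$. ∎

For the rest of this section, $P$ is irreducible over $\mathbb C$, of degree $d\ge2$, with $P(0)=0$. Let $W=\{P=0\}\subset\mathbb C^n$.

Since $W$ is not a hyperplane, it has two smooth points with non-parallel tangent hyperplanes. So the addition map $W\times W\to\mathbb C^n$ is dominant, and $W+W$ contains a nonempty Zariski open set. We study the equation
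$$\Phi(0)=1,\qquad \Phi(\zeta+\eta)=\Phi(\zeta)\Phi(\eta)\quad(\zeta,\eta\in W). \tag{4}$$

**Lemma 2.** *If an entire solution of (4) has a zero on $W$, then $P=\ell_1^2-\ell_2$ for two independent complex linear forms $\ell_1,\ell_2$.*

*Proof.* Let $Z=W\cap\Phi^{-1}(0)$, a closed nowhere dense subset of $W$. Fix $a\in Z$ and put $N(\zeta,\eta)=P(\zeta+\eta-a)$ on $W\times W$. This function is not identically zero.

*Step 1: $N$ has rank one.* If $N(\zeta,\eta)=0$, then (4) gives
$$\Phi(\zeta)\Phi(\eta)=\Phi(a)\Phi(\zeta+\eta-a)=0 .$$
So every irreducible component $\Gamma$ of $\{N=0\}$ lies in $(Z\times W)\cup(W\times Z)$. If both projections $\Gamma\to W$ were dominant, the two preimages of $Z$ would be nowhere dense in $\Gamma$ and could not cover it. Since $\Gamma$ has codimension one, it therefore has the form $D\times W$ or $W\times D$.

Let $\widehat W$ be the normalization of the projective closure of $W$. The components at infinity of $\widehat W\times\widehat W$ also have this product form. So the divisor of $N$ is $D_1\times\widehat W+\widehat W\times D_2$ for some divisors $D_1,D_2$. The rational function
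$$\frac{N(\zeta,\eta)N(\zeta',\eta')}{N(\zeta,\eta')N(\zeta',\eta)}$$
on the normal projective variety $\widehat W^4$ then has trivial divisor. It is constant, and setting $\zeta=\zeta'$ shows that the constant is $1$. Thus the functions $N(\cdot,\eta)$ span a one-dimensional space.

*Step 2: reduction to two variables.* The polynomial $P(\cdot+\eta-a)-P$ has degree less than $d$ and restricts to $N(\cdot,\eta)$ on $W$. Restriction to $W$ is injective on polynomials of degree less than $d$. Hence the polynomials $P(\cdot+\eta-a)$, $\eta\in W$, lie on an affine line. By translation, for every fixed $\eta_0\in W$,
$$\{P(\cdot+\eta-\eta_0):\eta\in W\}\ \text{ lies on an affine line in the space of polynomials.} \tag{5}$$
Differentiating at a smooth point $\eta_0$ shows that $h\mapsto\partial_hP$ has rank at most one on $T_{\eta_0}W$. So $\{h:\partial_hP=0\}$ has dimension at least $n-2$. Thus $P$ depends on only two complex linear coordinates, and we may regard $W$ as a plane curve.

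*Step 3: the curve is a parabola.* Choose a smooth point $\eta_0$ that is not an inflection point and whose tangent direction is not a zero of $P_d$. In suitable linear coordinates the curve is locally $\eta_0+(s,b(s))$, with $b(0)=b'(0)=0$ and $b''(0)\ne0$. Moreover $P$ has degree $d$ in $\xi_1$.

By (5), the second and third $s$-derivatives of $P(\cdot+(s,b(s)))$ at $s=0$ are multiples of the first:
$$\partial_1^2P+b''(0)\partial_2P=c_2\partial_1P,$$
$$\partial_1^3P+3b''(0)\partial_1\partial_2P+b'''(0)\partial_2P=c_3\partial_1P .$$
Eliminating $\partial_2P$ shows that $-2\partial_1^3P$ is a linear combination of $\partial_1P$ and $\partial_1^2P$. For $d\ge3$ these three polynomials are nonzero and have distinct degrees in $\xi_1$, which is impossible. So $d=2$.

The first equation now says that $\partial_hP$ is a nonzero constant for some vector $h$. Hence $P_2=\ell_1^2$ with $\ell_1(h)=0$, and $P_1=-\ell_2$ with $\ell_2(h)\ne0$. ∎

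In the parabolic case, (4) has many non-exponential solutions. The growth bound (3) controls them.

**Proposition 3.** *If $\kappa$ is a compactly supported distribution and $\Phi(\sigma)=\langle\kappa,e_\sigma\rangle$ satisfies (4), then $\operatorname{supp}\kappa$ is a point.*

*Proof.* Suppose first that $\Phi$ has no zero on $W$. Then it has none on $W+W$, so its zero set is a union of components of an algebraic hypersurface. Thus $\Phi=Se^\Psi$ with $S$ a polynomial and $\Psi$ entire. Hadamard's theorem on each complex line through $0$ shows that $\Psi$ is affine. So $\Phi(\sigma)\Phi(-\sigma)$ is a polynomial, and Lemma 1 applies.

Otherwise, Lemma 2 gives complex linear coordinates in which
$$W=\{(s,s^2,\sigma'):s\in\mathbb C,\ \sigma'\in\mathbb C^{n-2}\}.$$
Put $\phi(s)=\Phi(s,s^2,0)$. This is an entire function of order at most $2$, with $\phi(0)=1$. By (4), $\Phi(0,0,\sigma')=e^{\gamma\cdot\sigma'}$ for some $\gamma$, and
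$$\Phi(s+t,s^2+t^2,\sigma')=\phi(s)\phi(t)e^{\gamma\cdot\sigma'}. \tag{6}$$

Choose a vector $\theta$ in the original real space $\mathbb R^n$ with $\ell_1(\theta)\ne0$. Replacing $(\ell_1,\ell_2)$ by $(c\ell_1,c^2\ell_2)$ beforehand, we may assume $\ell_1(\theta)=1$. Put $b=\ell_2(\theta)$ and $h(z)=\Phi(z\theta)$. By (3) and the Blaschke condition in the right and left half-planes,
$$\sum_{h(z)=0}\frac{|\operatorname{Re}z|}{1+|z|^2}<\infty, \tag{7}$$
where zeros are counted with multiplicity.

Let $a_1,a_2,\dots$ be the zeros of $\phi$, with multiplicity. If $s+t=z$ and $s^2+t^2=bz$, then
$$2(s-a)(t-a)=z^2-(2a+b)z+2a^2=:q_a(z).$$
A symmetric entire function of $(s,t)$ is an entire function of $(s+t,s^2+t^2)$. So by (6), every finite product $q_{a_1}\cdots q_{a_r}$ divides $h$.

The roots of $q_a$ are $(1\pm i)a+O(1)$ as $a\to\infty$, and
$$|\operatorname{Re}((1+i)a)|+|\operatorname{Re}((1-i)a)|\ge|a|.$$
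Therefore (7) gives $\sum1/|a_j|<\infty$. By Hadamard's theorem, $\phi(s)=e^{c_1s+c_2s^2}\Pi(s)$, where $\Pi(s)=\prod(1-s/a_j)$ has exponential type zero.

Every $\sigma$ can be written as $(s+t,s^2+t^2,\sigma')$ with $|s|+|t|\le C(1+|\sigma|)$. By (6), $\Phi$ is the exponential of a linear form times a function of exponential type zero. Lemma 1 applies again. ∎

## 3. Proof of Theorem A

### 3.1. Reductions

For real $a,b$ we have $|a+ib|^p=c_p\int_0^{2\pi}|a\cos t+b\sin t|^p\,dt$. So the complexification of a real isometry is an isometry. If (1) holds for the complexification, then $w$ is real, because $\operatorname{Re}e_\zeta$ and $\operatorname{Im}e_\zeta$ have no common zero. We may therefore take $\mathbb K=\mathbb C$.

Since $P$ is not ordinary, its zero set $V$ has a point $\zeta_0$ for which one of the following holds.

- **Case I.** $V\supset\zeta_0+W$, with $W$ as in Section 2.
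- **Case II.** $V\supset\zeta_0+(L_1\cup L_2)$, where $L_1,L_2$ are linear hyperplanes with $L_1+\overline{L_2}=\mathbb C^n$. The bar denotes complex conjugation.

Indeed, if Case I fails, $V$ is a union of affine hyperplanes. If one of them has direction $L\ne\overline L$, take $L_1=L_2=L$. Otherwise all directions are real. Two of them then differ, and we take $\zeta_0$ in the intersection of the corresponding hyperplanes.

In both cases there are $\zeta_1,\dots,\zeta_r\in V$, arbitrarily close to $\zeta_0$, such that
$$x\mapsto\big((\zeta_j-\zeta_0)\cdot x\big)_{j=1}^r\quad\text{is injective on }\mathbb R^n. \tag{8}$$
In Case I this holds because no open piece of $W$ lies in a hyperplane. In Case II, a real vector annihilating $L_1$ and $L_2$ annihilates $L_1+\overline{L_2}$.

Replacing $X$ by $e_{-\zeta_0}X$ and $\nu$ by $|e_{\zeta_0}|^p\nu$, we may assume $\zeta_0=0$. Then $1\in X$, and we put $w=T1$.

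It suffices to prove (1) on $\{w\ne0\}$. That set then carries the whole norm of $Tf$, so $Tf=0$ elsewhere.

### 3.2. Exponents that are not even integers

This case is classical. We use the equimeasurability theorem [11, 13, 6] (see also [9]):

> If $p\notin2\mathbb N$, $1\in X$ and $w=T1$, then for $f_1,\dots,f_N\in X$ the distribution of $(f_j)_j$ under $\nu$ equals the distribution of $(Tf_j/w)_j$ under $|w|^p\mu$.

Take the $\zeta_j$ in (8) so small that $\iota=(e_{\zeta_j})_j$ is injective on the compact set $\operatorname{supp}\nu$. Then $\tau=\iota^{-1}((Te_{\zeta_j}/w)_j)$ is defined almost everywhere on $\{w\neq0\}$ and carries $|w|^p\mu$ to $\nu$. For $f\in X$, the distribution of $(\iota,f)$ is concentrated on the graph of $f\circ\iota^{-1}$. Hence $Tf/w=f\circ\tau$.

### 3.3. Even exponents

Let $p=2r\ge4$. Polarization gives
$$\int Tf_1\cdots Tf_r\,\overline{Tg_1\cdots Tg_r}\,d\mu=\int f_1\cdots f_r\,\overline{g_1\cdots g_r}\,d\nu .$$
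Taking $f_j=g_j=1$ for $j>2$ shows that $T$ is an isometry from $X\subset L^4(\nu)$ into $L^4(|w|^{p-4}\mu)$. Conclusion (1) for this isometry gives the required conclusion on $\{w\ne0\}$. So we may assume $p=4$.

*Step 1: an isometry of $L^2(\nu)$.* By the polarized identity, the rules
$$U_0(fg)=Tf\,Tg,\qquad U_1(f\bar g)=Tf\,\overline{Tg}\qquad(f,g\in X)$$
preserve $L^2$ inner products. So they give well-defined $L^2$-isometries on the linear spans of these products.

Let $U=U_0$ in Case I and $U=U_1$ in Case II. The domain of $U$ contains $e_\sigma$ for all $\sigma$ in a nonempty open subset of $\mathbb C^n$. These functions span a dense subspace of $L^2(\nu)$, by uniqueness for the Fourier–Laplace transform. Thus $U$ extends to an isometry $L^2(\nu)\to L^2(\mu)$. Moreover $|U1|=|w|^2$, and
$$Uf/U1=Tf/w\quad\text{on }\{w\ne0\},\qquad f\in X. \tag{9}$$

*Step 2: a kernel for $U$.* Choose $\chi\in C_c^\infty((-R,R)^n)$ equal to $1$ on $\operatorname{supp}\nu$. For $j\in\mathbb Z^n$ put $u_j=Ue_{i\pi j/R}$. All the $u_j$ have the same $L^2$-norm. Hence
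$$\sum_j(1+|j|)^{-n-1}|u_j(y)|^2<\infty\quad\text{for almost every }y .$$
For $g\in C^\infty(\mathbb R^n)$, let $c_j(g)$ be the Fourier coefficients of $\chi g$ on the cube $(-R,R)^n$. For almost every $y\in\{w\ne0\}$ define
$$\langle\kappa_y,g\rangle=\frac1{U1(y)}\sum_jc_j(g)u_j(y).$$
By the Cauchy–Schwarz inequality, $\kappa_y$ is a compactly supported distribution in the Sobolev space $H^{-(n+1)/2}(\mathbb R^n)$. The Fourier series of $\chi g$ converges uniformly. So for each fixed smooth $g$,
$$\langle\kappa_y,g\rangle=Ug(y)/U1(y)\quad\text{for almost every } y\in\{w\ne0\}. \tag{10}$$

*Step 3: the kernel is a point mass.* Put $\Phi_y(\sigma)=\langle\kappa_y,e_\sigma\rangle$. Each identity below holds almost everywhere for fixed values of its parameters. Using a countable dense set of parameters and the continuity of $\Phi_y$, it holds for almost every $y$ and all parameters simultaneously.

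In Case I, (9), (10) and $Ue_{\zeta+\eta}=Te_\zeta\,Te_\eta$ show that $\Phi_y$ satisfies (4).

In Case II,
$$\Phi_y(\zeta+\bar\eta)=Te_\zeta(y)\,\overline{Te_\eta(y)}/|w(y)|^2\qquad(\zeta\in L_1,\ \eta\in L_2).$$
Also $Te_\zeta\,Te_{-\zeta}=U_01=w^2$ for $\zeta\in L_1\cup L_2$. Hence $\Phi_y(\sigma)\Phi_y(-\sigma)=1$ for all $\sigma$.

By Proposition 3 or Lemma 1, $\kappa_y$ is supported at one point $\tau(y)$. So $\kappa_y=S(\partial)\delta_{\tau(y)}$ for a polynomial $S$. The Sobolev condition reads
$$\int_{\mathbb R^n}|S(i\xi)|^2(1+|\xi|)^{-n-1}d\xi<\infty,$$
which forces $S$ to be constant. Since $\Phi_y(0)=1$, we get $\kappa_y=\delta_{\tau(y)}$. The map $\tau$ is measurable, because $\tau_j(y)=\langle\kappa_y,x_j\rangle$.

*Step 4: conclusion.* For smooth $g$, (10) now gives $Ug=U1\cdot(g\circ\tau)$ on $\{w\ne0\}$. Hence
$$\int (g\circ\tau)\,|w|^4d\mu=\int Ug\,\overline{U1}\,d\mu=\int g\,d\nu .$$
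So $\tau_*(|w|^4\mu)=\nu$. By density, $Ug=U1\cdot(g\circ\tau)$ on $\{w\neq0\}$ for all $g\in L^2(\nu)$. Together with (9), this proves (1).

### 3.4. Sharpness

After a rotation, let $P(\partial)=q(\partial_1)$. Let $E=(0,1)^n$ and let $p$ be even.

The functions $|u|^p$ with $q(d/dt)u=0$ span a finite-dimensional space. The mean of a bounded continuous map $(0,1)\to\mathbb R^N$ lies in the convex hull of its range. So there are finitely many $t_i\in(0,1)$ and $c_i>0$ with $\int_0^1|u|^p=\sum c_i|u(t_i)|^p$ for all such $u$.

Thus $f\mapsto f$ is an isometry of $\mathcal S_P^p(E)$ into $L^p(\mu)$, where $\mu=\sum c_i\delta_{t_i}\otimes dx_2\cdots dx_n$. Suppose (1) held. Testing on $e^{ax_1}$ and $x_je^{ax_1}$, with $q(a)=0$, gives $\tau_j=x_j$ for $j\ge2$. Then $\tau_*(|w|^p\mu)$ is concentrated on finitely many graphs, so it is not Lebesgue measure on $E$. ∎

## 4. Proof of Theorem B

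Apply Theorem A with $\nu$ Lebesgue measure on $E$, complexifying if necessary. Choose the $\zeta_j$ in (8) with $|(\zeta_j-\zeta_0)\cdot x|\le1$ on $\overline E$. Put $u_j=Te_{\zeta_j}\in C^{\deg Q}(F)$.

The open set $\{u_0\ne0\}$ agrees with $\{w\ne0\}$ up to a null set. On it, $u_j/u_0=e^{(\zeta_j-\zeta_0)\cdot\tau}$ almost everywhere. By continuity, $u_j/u_0$ takes all its values in $\exp\{|z|\le1\}$.

Taking principal logarithms and using (8), we get a $C^{\deg Q}$ version of $\tau$ on this set, with values in $\overline E$. Put $w=u_0e^{-\zeta_0\cdot\tau}$ there and $w=0$ elsewhere. Since $\tau$ is bounded, $w$ is continuous on $F$.

If $F_1$ were empty, $\tau(\{w\neq0\})$ would be a null set by Sard's theorem. This contradicts (1).

Fix $y\in F_1$ and put $x_0=\tau(y)$. By the chain rule,
$$Q(\partial)\big(w\,(f\circ\tau)\big)(y)=w(y)\,(R(\partial)f)(x_0),$$
where $R$ is a polynomial of degree $\deg Q$, with principal part $Q_{\deg Q}(D\tau(y)^T\xi)$. This expression vanishes whenever $f$ is an entire solution of $P(\partial)f=0$.

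We claim that $P$ divides $R$. Let $S$ be an irreducible factor of $P$ of multiplicity $r$, and choose $h$ with $\partial_hS\ne0$. For $S(\zeta)=0$ and $j<r$, the function
$$(h\cdot(x-x_0))^je^{\zeta\cdot(x-x_0)}$$
is a solution. So $\partial_h^jR$ vanishes on $\{S=0\}$ for all $j<r$. Since $S$ does not divide $\partial_hS$, this implies $S^r\mid R$, and the claim follows.

Hence $\deg Q\ge\deg P$. If the degrees are equal, then $R=\lambda(y)P$ with $\lambda(y)\ne0$, which is (2). ∎

## 5. Proof of Theorem C

In each of (a)–(d), $P$ is not ordinary and $m\ge2$. By Theorem B, $\deg Q=m$ and (2) holds, with $\lambda$ real. After a linear change of $y$ and multiplication of $Q$ by a constant, we may assume $Q_m=P_m$. Then
$$P_m(D\tau^T\xi)=\lambda P_m(\xi). \tag{11}$$

Fix a component $O$ of $F_1$. Injectivity of $\tau$ is not known in advance. So we first determine $\tau$ and $w$ on $O$ from (2) alone, and then apply the following lemma.

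**Lemma 4.** *Suppose $O\subset\{\rho\ne0\}$ for a real polynomial $\rho$. Suppose that on $O$ the map $\tau$ is injective, that $|\det D\tau|=C|\rho|^{-N}$ with $C>0$ and $N\ge n$, and that $w$ agrees with a continuous zero-free function defined on $\{\rho\neq0\}$. Then*
$$O=F,\qquad |w|^p=|\det D\tau|,\qquad |E\,\triangle\,\tau(F)|=0 .$$

*Proof.* Suppose $O\ne F$. Since $F$ is connected, there is an open ball $B\subset O$ with a boundary point $y_1\in F\setminus O$. We have
$$C\int_B|\rho|^{-N}=|\tau(B)|\le|\overline E|<\infty .$$
If $\rho(y_1)=0$, then $|\rho(y)|\le C'|y-y_1|$ on $B$ and the integral diverges. So $\rho(y_1)\ne0$. By continuity, $w(y_1)\ne0$, and then $\det D\tau(y_1)\ne0$. Thus $y_1\in O$, a contradiction.

So $O=F$. The other two assertions follow from (1) by a change of variables. ∎

### 5.1. The affine case

Assume (a), (b) or (c), and suppose $\tau(y)=Ay+x_0$ on $O$. Then $\lambda$ is constant. Applying (2) to $e_\xi$, with $\eta=A^T\xi$, gives
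$$Q(\partial+\eta)w=\lambda P(\xi)w .$$
The terms of degree $m-1$ in $\eta$ give
$$\sum_j\frac{\partial_jw}{w}\,(\partial_jP_m)(\eta)=\lambda P_{m-1}(A^{-T}\eta)-Q_{m-1}(\eta).$$
In each of (a)–(c), no nonzero real direction leaves $P_m$ invariant, so the real polynomials $\partial_jP_m$ are linearly independent. Hence $\nabla w/w$ is a constant real vector $b$, and $w=ce^{b\cdot y}$.

Lemma 4 with $\rho=1$ gives $O=F$ and $|w|^p=|\det A|$. So $w$ is constant and $Q(A^T\xi)=\lambda P(\xi)$, as required.

This settles (a). There, (11) shows that $|\lambda|^{-1/m}D\tau^T$ is a continuous function with values in the finite group $G$, hence constant on $O$. So $D\tau=r(y)A$ for a fixed invertible matrix $A$. Symmetry of second derivatives forces $r$ to be constant, since $n\ge2$.

### 5.2. Facts about conformal maps

Let $n\ge3$, let $H$ be nondegenerate, and put $g=H^{-1}$, $\langle a,b\rangle=a^THb$ and $\Box=H(\partial)$. Consider a $C^2$ map $\tau$ on a domain satisfying
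$$H(D\tau^T\xi)=\varepsilon\Omega^2H(\xi),\qquad \Omega=|\det D\tau|^{1/n}>0,\quad\varepsilon=\pm1. \tag{12}$$
Equivalently, $D\tau^Tg\,D\tau=\varepsilon\Omega^2g$. Put $\beta=\nabla\log\Omega$. Differentiating and permuting indices gives the usual formula
$$\partial_i\partial_j\tau=\beta_i\partial_j\tau+\beta_j\partial_i\tau-g_{ij}\sum_l(H\beta)_l\partial_l\tau. \tag{13}$$
We use three classical facts.

**(M1) Liouville's theorem.** *The map $\tau$ is the restriction of an $H$-Möbius map.*

For smooth maps in any signature see [5, 10]. If $\varepsilon=-1$, first compose with a linear map that reverses the sign of $g$.

Our $C^2$ map is automatically smooth. The matrices $\Gamma_i=D\tau^{-1}\partial_iD\tau$ satisfy $\partial_i\Gamma_j-\partial_j\Gamma_i+[\Gamma_i,\Gamma_j]=0$ as distributions, by $C^1$ approximation of $D\tau$. Substituting (13) and contracting gives $(n-2)B+\operatorname{tr}(HB)\,g=0$, where
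$$B_{ij}=\partial_i\beta_j-\beta_i\beta_j+\tfrac12H(\beta)g_{ij}.$$
So $B=0$. By bootstrapping, $\beta$ and $\tau$ are smooth.

**(M2)** *An $H$-Möbius map has $\Omega=1/|\rho|$ for a real polynomial $\rho$, and it is regular and injective on $\{\rho\ne0\}$. It is affine exactly when $\rho$ is constant.*

Indeed, under $y\mapsto(1,y,g(y))$ each generator, and hence each Möbius map, is induced by a linear automorphism of the cone $\{X_0X_\infty=g(X)\}$. Then $\rho$ is a constant multiple of the zeroth coordinate of the image. The last assertion follows from (13).

**(M3) Kelvin covariance.** *For $k\ge1$ and $Kf=\Omega^{n/2-k}f\circ\tau$,*
$$\Box^kKf=\varepsilon^k\Omega^{2k}K\Box^kf. \tag{14}$$

This is clear for affine maps, and it is stable under composition. For the inversion it suffices to test on the functions $g^jh$, with $h$ a homogeneous polynomial and $\Box h=0$, since these span all polynomials. For such functions it follows by iterating
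$$\Box(g^sh)=2s(2s+2\deg h+n-2)\,g^{s-1}h. \tag{15}$$

### 5.3. Reduction of (c) to (b)

If $P$ is elliptic, $G$ preserves the bounded neighbourhood $\{|P_m|\le1\}$ of $0$, so $G$ is compact. Choose coordinates in which $G\subset O(n)$. By (11), $\tau$ is conformal on $O$ for the Euclidean metric. If it is affine, §5.1 applies.

Otherwise $\tau$ is an inversion about a point $y_0$ followed by a similarity. Then $D\tau^T$ is a positive multiple of $R_uC$. Here $u=y-y_0$, $R_u$ is the reflection in $u^\perp$, and $C$ is a fixed orthogonal matrix.

So $R_uC\in G$, and $P_m(R_u\eta)^2$ is independent of $u$ on an open set. By analyticity this holds for all $u\neq0$. As $u$ varies, $R_u\eta$ covers the sphere of radius $|\eta|$. Hence $P_m=c|\eta|^m$, and we are in case (b).

### 5.4. Case (b)

Normalize $P_m=Q_m=H^k$, with $m=2k$. By (11), equation (12) holds on $O$, and $\lambda=\varepsilon^k\Omega^m$. By (M1), (M2) and §5.1, we may assume that $\tau$ is a Möbius map with $\rho$ nonconstant. Note that $O\subset\{\rho\ne0\}$.

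Write $w=v\,\Omega^{n/2-k}$, $P'=P-H^k$ and $Q'=Q-H^k$. Subtracting $v$ times (14) from (2) gives
$$[\Box^k,v]Kf+Q'(\partial)(vKf)=\lambda v\,KP'(\partial)f. \tag{16}$$

*Step 1: the weight.* With $\eta=D\tau^T\xi$, the terms of order $m-1$ in (16) give
$$2kH(\eta)^{k-1}\langle\nabla v/v,\eta\rangle+Q_{m-1}(\eta)=\lambda P_{m-1}(\xi). \tag{17}$$
Let $\Lambda_\eta=g(\partial_\eta)$. By (12), $\Lambda_\xi=\varepsilon\Omega^2\Lambda_\eta$. By (15) with the roles of $H$ and $g$ exchanged, there is $c_k>0$ with $\Lambda^{k-1}(2kH^{k-1}\ell)=c_k\ell$ for every linear form $\ell$. Define real vectors $a,b$ by
$$\Lambda^{k-1}P_{m-1}=c_k\langle a,\cdot\rangle,\qquad \Lambda^{k-1}Q_{m-1}=c_k\langle b,\cdot\rangle .$$
Applying $\Lambda_\eta^{k-1}$ to (17) yields
$$\langle\nabla v/v+b,\eta\rangle=\varepsilon\Omega^2\langle a,\xi\rangle=\langle D\tau^Ta,\eta\rangle .$$
Therefore $v=c\exp(a\cdot\tau(y)-b\cdot y)$ on $O$, with $c\ne0$.

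*Step 2: the exponent.* Lemma 4 now applies. It gives $O=F$ and $|w|=\Omega^{n/p}$, that is,
$$\log|c|+a\cdot\tau(y)-b\cdot y=-\Big(\frac np-\frac n2+k\Big)\log|\rho(y)| .$$
The left side is a rational function. The function $\log|\rho|$ is not rational on any open set, because on a line where $\rho$ is nonconstant its derivative has a nonzero residue at some complex point.

Hence $n/p=n/2-k$. So $n>2k$, $p=2n/(n-2k)$, and $v$ is a constant of modulus one.

*Step 3: the lower-order terms vanish.* The commutator in (16) is now zero. Suppose $P'$ and $Q'$ are not both zero, and let $j<m$ be the larger of their degrees. Then (16) gives
$$Q_j(D\tau^T\xi)=\varepsilon^k\Omega^mP_j(\xi),$$
so $S=Q_j$ is nonzero.

Differentiate this identity in $y_i$ at a point where $\beta\ne0$. By (13),
$$\sum_l(\partial_lS)(\eta)\big(\beta_i\eta_l+\beta_l\eta_i-g_{il}\langle\beta,\eta\rangle\big)=m\beta_iS(\eta).$$
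Multiply by $(H\eta)_i$ and sum over $i$. The first and third terms cancel, leaving
$$H(\eta)\,\partial_\beta S=m\langle\beta,\eta\rangle S .$$
Write $S=H^rS_1$ with $H\nmid S_1$. Then
$$H\,\partial_\beta S_1=(m-2r)\langle\beta,\eta\rangle S_1 .$$
Here $2r\le j<m$, and $H$ is irreducible because $n\ge3$. So $H$ divides $S_1$ or the nonzero linear form $\langle\beta,\eta\rangle$. Both are impossible.

Thus $P=Q=H^k$, which is the exceptional case of the theorem.

### 5.5. Case (d)

Write $y=(t,z)$, $\tau=(\theta,Z)$ and $\xi=(\xi_0,\xi')$. Put $\Box=H(\partial_z)$ and $g=H^{-1}$. We have
$$Q(\partial)=\Box+b\cdot\nabla_z+b_0\partial_t+c' .$$
Locally on $O$ write $w=e^u$, and put $\psi=u+\xi_0\theta+\xi'\cdot Z$. Equation (2) for $e_\xi$ reads
$$H(\nabla_z\psi)+\Box\psi+b\cdot\nabla_z\psi+b_0\psi_t+c'=\lambda\,(H(\xi')-\xi_0+c). \tag{18}$$

The terms quadratic in $\xi$ give $Z_zHZ_z^T=\lambda H$ and then $\nabla_z\theta=0$. The coefficient of $\xi_0$ gives $b_0\theta_t=-\lambda$, so $b_0\ne0$. A linear change of $y$ that preserves $\partial_z$ now makes $b=0$ and $b_0=-1$.

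Work on a small box in $O$. There $\theta=\theta(t)$, $\lambda=\theta'(t)$ and $Z_z^TgZ_z=\lambda(t)g$. Differentiating in $z$, as in (13), gives $Z_{zz}=0$. So $Z=C(t)z+d(t)$.

The terms of (18) linear in $\xi'$ give
$$2CH\nabla_zu=C'z+d' .$$
Hence $gC^{-1}C'=2u_{zz}$ is symmetric. Differentiating $C^TgC=\lambda g$ then shows that $C'=4\alpha C$, where $\alpha=\lambda'/(8\lambda)$. Consequently
$$u=\alpha(t)g(z)+\gamma(t)\cdot z+\delta(t),\qquad d'=2CH\gamma,$$
with $\alpha$ and $\gamma$ real.

The terms of (18) independent of $\xi$ give
$$\alpha'=4\alpha^2,\qquad\gamma'=4\alpha\gamma,\qquad\delta'=2(n-1)\alpha+H(\gamma)+c'-c\lambda .$$
Put $\rho=|\lambda|^{-1/2}$. Then $\rho'=-4\alpha\rho$ and $\rho''=0$. So $\rho$ is affine in $t$, and $\rho C$, $\rho\gamma$, $\rho^2d'$ and $\rho^2\theta'$ are constant.

It follows that $\tau$ is an invertible projective map with denominator $\rho(t)$, and that $\rho^{n+1}\det D\tau$ is a nonzero constant. Also $u$ extends analytically to $\{\rho>0\}$, with constant imaginary part.

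The same computation applies near every point of $O$. So $\tau$ and $w$ are real analytic on $O$, and these formulas hold throughout $O$. In particular $O\subset\{\rho>0\}$.

Lemma 4 gives $O=F$ and $|w|^p=|\det D\tau|$. The right side depends only on $t$, so $\alpha=0$. Thus $\rho$ is constant, $\tau$ is affine and $w$ is constant. With $A=D\tau$, equation (2) gives $Q(A^T\xi)=\lambda P(\xi)$.

### 5.6. The converse

If $Q(A^T\xi)=cP(\xi)$, then $f\mapsto f(A\,\cdot+x_0)$ sends solutions of $P$ to solutions of $Q$. In the exceptional case $|\det DM|^{1/p}=\Omega^{n/2-k}$, so by (14) the map $f\mapsto|\det DM|^{1/p}f\circ M$ preserves solutions of $P$.

If $\tau(F)\subset E$ and $|E\setminus\tau(F)|=0$, a change of variables shows that $T$ preserves norms.

Finally, if $|\tau(F)\setminus E|=0$, the open set $\tau(F)$ lies in $\overline E$. So it lies in $E$ when $E=\operatorname{int}\overline E$. ∎
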